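\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,hyperref}

\DeclareMathOperator{\Off}{Off}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\graph}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal stochastic probing]{Optimal stochastic probing for the trace of functions of sparse symmetric matrices}
\author{Claude}
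\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how accurately the trace of $f(A)$ can be estimated from $N$ quadratic forms with $f(A)$ when the graph of the symmetric $n\times n$ matrix $A$ is known. Let $E_d$ be the error of best polynomial approximation of $f$ of degree $d$. Frommer, Rinelli and Schweitzer bounded the variance of stochastic probing with one vector per color by $4nE_d^2$, under a sign condition on $f(A)$. We give a probing method with variance at most $2nE_d^2/(N-k)$ for all $A$ and $f$, where $k+1$ is the usual bound on the number of colors in a greedy distance-$d$ coloring. For $N\ge 2k$, its error is $O(E_d\sqrt{n\log(2/\delta)/N})$ with probability $1-\delta$. We prove that this rate is optimal among linear estimators on every connected graph. For $N$ up to about $\sqrt n$ it is optimal among all adaptive algorithms with finite-precision queries, and the star graph shows that this restriction on $N$ is necessary up to logarithmic factors. We also improve the error bound of deterministic probing.
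\end{abstract}

\maketitle

\section{Introduction}

Log-determinants, traces of inverses and graph entropies are all of the form
\[
\trace(f(A))=\sum_{i=1}^n[f(A)]_{ii},
\]
where $A\in\R^{n\times n}$ is typically large, sparse and symmetric; see~\cite{EKN} for a recent survey. As $f(A)$ is dense, algorithms usually work with quadratic forms $w^Tf(A)w$, and we measure cost by the number $N$ of such forms.

The Hutchinson estimator~\cite{Girard,Hutchinson} draws the vectors $w$ at random. Probing methods~\cite{FSS,SLO,TangSaad} derive them from a distance-$d$ coloring of the graph of $A$, and stochastic probing~\cite{ASE} attaches random signs to the resulting vectors. Frommer, Rinelli and Schweitzer~\cite{FRS} analyzed this combination. They proved that its error grows like $\sqrt n$, instead of $n$, for banded matrices and lattices with exponential decay in $f(A)$, and when the distant entries of $f(A)$ have a common sign. In the last case, one vector per color gives variance at most $4nE_d^2$, where $E_d$ is the best error in approximating $f$ by a polynomial of degree $d$. Later work includes new colorings for lattices~\cite{Papace}, a sharp Hanson--Wright inequality~\cite{Skorski} that improves the constant in their tail bound, and a polynomial control variate~\cite{RSV}.

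The sign condition is easy to remove. A more serious loss is that the number $m$ of colors does not appear in the bound, although each color costs a quadratic form. We show that for a fixed coloring this loss is real, and that other probing vectors avoid it. Suppose that the nodes are ordered so that each has at most $k$ predecessors within distance $d$. For any $N>k$ we construct an unbiased estimator with
\begin{equation}\label{eq:main}
\text{variance}\le\frac{2nE_d^2}{N-k},\qquad
|\text{error}|\le E_d\sqrt{\frac{12\,n\log(2/\delta)}{N-k}}\quad\text{with probability at least }1-\delta .
\end{equation}
For the banded matrices and lattices of~\cite{FRS} we have $k<m$, and at cost $N=2m$ the worst-case variance drops by a factor of order $m$.

We then ask whether \eqref{eq:main} is optimal. Lower bounds for general matrices, such as those of Wimmer, Wu and Zhang~\cite{WWZ}, do not settle this, because the functions of matrices with a given sparse graph form a family of dimension only $O(n)$. We obtain the following answers.
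\begin{enumerate}
\item On every connected graph, and for $2k\le N\le n/8$, no linear estimator improves the order of either bound, for small $\delta$ down to $e^{-n}$. The constant $2$ is asymptotically sharp when $k\ll N\ll n$ (Theorems~\ref{thm:linvar} and~\ref{thm:lintail}).
\item On every connected graph, the rate $E_d\sqrt{n\log(1/\delta)/N}$ cannot be improved by any adaptive, nonlinear algorithm with finite-precision queries, provided that $N^2\log n\,\log(1/\delta)\le cn$ (Theorem~\ref{thm:adaptive}).
\item Some such restriction is necessary. On the star graph, an adaptive algorithm beats the rate as soon as $N\gg\sqrt n\log^2n$ (Theorem~\ref{thm:star}).
\end{enumerate}
As a consequence of the tail bound, one draw of the probing vectors also works for all $A$ and $f$ at once. For graphs of bounded average degree this replaces the deterministic error bound $2nE_d$ by $O(nE_d\sqrt{\log n/(N-k)})$ (Theorem~\ref{thm:uniform}).

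\subsection{Outline}
Section~\ref{sec:review} collects the known bounds. Section~\ref{sec:method} describes the new estimator and proves~\eqref{eq:main}. Section~\ref{sec:lower} contains the lower bounds and the example of the star. Related techniques are discussed in Section~\ref{sec:other}, and Section~\ref{sec:conclusions} lists what remains open.

\subsection{Notation}
The graph $\graph(A)$ has nodes $1,\dots,n$, with an edge $\{i,j\}$ when $i\ne j$ and $[A]_{ij}\neq0$. Throughout, $G$ is a fixed graph on $n\ge2$ nodes, $\dist(i,j)$ is the distance in $G$, the matrix $A$ is symmetric with $\graph(A)=G$, and $d\ge1$. For continuous $f$, we let $E_d$ be the minimum of $\max|f-p|$ on $[\lambda_{\min}(A),\lambda_{\max}(A)]$ over polynomials $p$ of degree at most $d$. For a minimizer $p$, the residual $R=f(A)-p(A)$ satisfies
\begin{equation}\label{eq:residual}
\|R\|_2\le E_d,\qquad \|R\|_F^2\le nE_d^2,\qquad [R]_{ij}=[f(A)]_{ij}\ \text{ if }\dist(i,j)>d .
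\end{equation}
We write $[M]_S$ for a principal submatrix, $\Off(M)$ for the off-diagonal part, and $\Var$ for the variance. The letters $c$ and $C$ stand for positive absolute constants that may change from line to line.

\section{Review of basic methods}\label{sec:review}

\subsection{Probing methods}
A \emph{distance-$d$ coloring} is a partition of the nodes into classes $C_1,\dots,C_m$, of sizes $n_1,\dots,n_m$, such that distinct nodes of one class have distance greater than $d$. Deterministic probing sums the quadratic forms of the indicator vectors of the classes. Its error is at most $2nE_d$; see~\cite{FSS,FRS}. Stochastic probing uses $N_\ell$ independent vectors $w_\ell^{(s)}$ with independent random signs on $C_\ell$ and zeros elsewhere:
\begin{equation}\label{eq:frs}
\T_d^{\mathcal N}(B)=\sum_{\ell=1}^m\frac1{N_\ell}\sum_{s=1}^{N_\ell}(w_\ell^{(s)})^TBw_\ell^{(s)},\qquad \mathcal N=(N_1,\dots,N_m).
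\end{equation}

\begin{theorem}[Section 3 in \cite{FRS}]\label{thm:frs}
The estimator $\T_d^{\mathcal N}(f(A))$ is unbiased and has variance $\sum_\ell V_\ell/N_\ell$, where $V_\ell=2\|\Off([f(A)]_{C_\ell})\|_F^2$. If all $[f(A)]_{ij}$ with $\dist(i,j)>d$ have the same sign, then $V_\ell\le4n_\ell E_d^2$.
\end{theorem}

By \eqref{eq:residual}, we have without any sign condition
\begin{equation}\label{eq:signfree}
V_\ell=2\|\Off([R]_{C_\ell})\|_F^2\le 2n_\ell\|R\|_2^2\le2n_\ell E_d^2 .
\end{equation}
This observation is elementary and we claim no novelty for it. Theorem~\ref{thm:linvar} will show that it is essentially sharp for every coloring of every connected graph.

\subsection{Hutchinson estimator}
The average of $N$ Gaussian quadratic forms with a symmetric matrix $B$ has mean $\trace(B)$ and variance $2\|B\|_F^2/N$. Cortinovis and Kressner~\cite{CK} bound the probability of an error of at least $\varepsilon$ by
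\begin{equation}\label{eq:ck}
2\exp\Big(-\frac{N\varepsilon^2}{4\|B\|_F^2+4\varepsilon\|B\|_2}\Big).
\end{equation}
Their bound for random signs, on which the tail bound of~\cite{FRS} rests, has $8$ in place of $4$ and $\Off(B)$ in place of $B$. Sk\'orski~\cite{Skorski} recently obtained the Gaussian constants for all independent entries with variance one and sub-Gaussian variance proxy one. We will obtain \eqref{eq:ck} with $N-k$ in place of $N$ and the residual $R$ in place of $B$.

\section{Stochastic probing with random orthogonal representations}\label{sec:method}

\subsection{Description of the method}
Number the nodes so that every set
\[
P_j=\{i<j:\dist(i,j)\le d\}
\]
has at most $k$ elements. The smallest possible $k$ is the degeneracy of the $d$th power of $G$, and greedy coloring in this order needs at most $k+1$ colors. Fix $N>k$ and put $r=N-k$.

\begin{definition}\label{def:method}
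Draw unit vectors $u_1,\dots,u_n\in\R^N$ successively, by one of two rules.
\begin{itemize}
\item \emph{Spherical rule:} $u_j$ is uniform on the unit sphere of $\{u_i:i\in P_j\}^\perp$.
\item \emph{Coloring rule:} $u_j$ is uniform among the vectors $\pm e_1,\dots,\pm e_N$ that are orthogonal to all $u_i$ with $i\in P_j$.
\end{itemize}
Let $w_1,\dots,w_N\in\R^n$ be the columns of the matrix $W$ with rows $u_1^T,\dots,u_n^T$, and set
\[
\T(B)=\sum_{s=1}^Nw_s^TBw_s=\sum_{i,j=1}^n[B]_{ij}\,u_i^Tu_j .
\]
\end{definition}

The spherical rule is the sequential construction of orthogonal representations due to Lov\'asz, Saks and Schrijver~\cite{LSS}. It requires an orthogonalization against at most $k$ vectors at each node. The coloring rule is cheaper: it is \eqref{eq:frs} with one vector per color, applied to a random greedy coloring with $N$ colors.

Under both rules, $u_i^Tu_j=0$ when $1\le\dist(i,j)\le d$. The error is therefore
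\begin{equation}\label{eq:error}
X(B):=\T(B)-\trace(B)=2\sum_{\substack{i<j\\ \dist(i,j)>d}}[B]_{ij}\,u_i^Tu_j .
\end{equation}
In particular, $X(f(A))=X(R)$ for the residual $R$ in \eqref{eq:residual}.

\subsection{Variance of the estimator}

\begin{theorem}\label{thm:variance}
Under either rule, $\T(f(A))$ is an unbiased estimator of $\trace(f(A))$, and
\[
\Var[\T(f(A))]\le\frac{2}{N-k}\sum_{\dist(i,j)>d}|[f(A)]_{ij}|^2\le\frac{2nE_d^2}{N-k}.
\]
\end{theorem}

\begin{proof}
The joint law of $u_1,\dots,u_n$ does not change if a single $u_i$ is replaced by $-u_i$. Hence the variables $u_i^Tu_j$, $i<j$, are centered and pairwise uncorrelated. Given $u_1,\dots,u_{j-1}$, the expectation of $u_ju_j^T$ is an orthogonal projector divided by its rank, and this rank is at least $r$. Thus $\E[(u_i^Tu_j)^2]\le1/r$. The claim follows from \eqref{eq:error} and \eqref{eq:residual}.
\end{proof}

\begin{remark}
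For bandwidth $\beta$, the natural order gives $k=d\beta$, and the coloring in~\cite{FRS} has $m=d\beta+1$ colors. On a $D$-dimensional lattice, the lexicographic order gives $k\le\sum_{t\ge1}2^{t-1}\binom Dt\binom dt<(d+1)^D=m$. In both cases $N=2m$ yields variance at most $2nE_d^2/m$. The distance $d$ can also be chosen to suit the budget. If $E_d=O(d^{-\alpha})$ on a lattice, the standard deviation is $O(\sqrt n\,N^{-\alpha/D-1/2})$, whereas \eqref{eq:signfree} gives $O(\sqrt n\,N^{-\alpha/D})$.
\end{remark}

\subsection{Tail bounds}
In the rest of this section we use the spherical rule. If $u$ is uniform on the unit sphere of a subspace of dimension $r'\ge r$, then
\[
\E[(y^Tu)^{2t}]\le\frac{(2t-1)!!\,\|y\|_2^{2t}}{r'(r'+2)\cdots(r'+2t-2)}\le(2t-1)!!\,\frac{\|y\|_2^{2t}}{r^t},
\]
and the odd moments vanish. Therefore
\begin{equation}\label{eq:subg}
\E\big[e^{y^Tu_j}\mid u_1,\dots,u_{j-1}\big]\le e^{\|y\|_2^2/(2r)}\qquad\text{for all }y\in\R^N.
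\end{equation}
The $u_j$ are dependent, so the results of~\cite{CK,Skorski} do not apply. As in~\cite{Skorski}, we treat the variables one at a time. Here the fact that they have unit length keeps the induction short.

\begin{lemma}\label{lem:laplace}
Let $u_1,\dots,u_n$ be random unit vectors satisfying \eqref{eq:subg}, and let $S$ be symmetric with $\|S\|_2\le\theta\le1/2$. Then
\[
\log\E\exp\Big(\frac r2\sum_{i\ne j}[S]_{ij}\,u_i^Tu_j\Big)\le\frac{r\|S\|_F^2}{4(1-\theta)} .
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Write $S=\left[\begin{smallmatrix}S'&q\\q^T&a\end{smallmatrix}\right]$. The terms of the exponent that contain $u_n$ sum to $r\,u_n^T\sum_{i<n}q_iu_i$. By \eqref{eq:subg}, integrating out $u_n$ replaces them by at most
\[
\frac r2\Big\|\sum_{i<n}q_iu_i\Big\|_2^2=\frac r2\|q\|_2^2+\frac r2\sum_{\substack{i,j<n\\ i\ne j}}q_iq_j\,u_i^Tu_j .
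\]
So we pay $\frac r2\|q\|_2^2$ and continue with $\widetilde S=S'+qq^T$.

Clearly $\widetilde S\succeq-\theta I$. Testing $\theta I-S\succeq0$ with the vector $(x,q^Tx)$ gives
\[
x^TS'x+(2-\theta+a)(q^Tx)^2\le\theta\|x\|_2^2 .
\]
Since $2-\theta+a\ge2-2\theta\ge1$, we get $\|\widetilde S\|_2\le\theta$. Moreover,
\[
\|\widetilde S\|_F^2\le\|S'\|_F^2+2q^T\widetilde Sq\le\|S\|_F^2-2(1-\theta)\|q\|_2^2 .
\]
The induction hypothesis for $\widetilde S$ now gives the claim.
\end{proof}

\begin{theorem}\label{thm:tail}
Let $R$ be symmetric with $\|R\|_F\le F$ and $\|R\|_2\le E$, where $E,F>0$. For all $\varepsilon>0$,
\begin{equation}\label{eq:tail}
\prob(|X(R)|\ge\varepsilon)\le2\exp\Big(-\frac{(N-k)\varepsilon^2}{4F^2+4\varepsilon E}\Big).
\end{equation}
In particular, for every $A$ and $f$, with probability at least $1-\delta$,
\[
|\T(f(A))-\trace(f(A))|\le E_d\sqrt{\frac{12\,n\log(2/\delta)}{N-k}} .
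\]
\end{theorem}

\begin{proof}
Put $x=\varepsilon E/F^2$. Lemma~\ref{lem:laplace} with $S=\pm\theta R/E$ and Markov's inequality bound each of the two tails by
\[
\exp\Big(-\frac{rF^2}{4E^2}\Big(2\theta x-\frac{\theta^2}{1-\theta}\Big)\Big).
\]
If $x\le1$, take $\theta=x/(1+x)$, so that the inner bracket equals $x^2/(1+x)$. If $x>1$, take $\theta=1/2$, so that it equals $x-1/2\ge x^2/(1+x)$. This proves \eqref{eq:tail}.

Since $\|W\|_F^2=n$, we always have $|X(R)|\le2nE$. Only $\varepsilon\le2nE$ is thus of interest, and $F^2=nE^2$ gives
\begin{equation}\label{eq:tail2}
\prob(|X(R)|\ge\varepsilon)\le2\exp\big(-r\varepsilon^2/(12nE^2)\big)\qquad\text{for all }\varepsilon>0 .
\end{equation}
Apply this to the residual in \eqref{eq:residual}.
\end{proof}

\subsection{A bound for all matrices and functions at once}
We recall a form of Warren's theorem.

\begin{lemma}[\cite{Warren}; Proposition 5.5 in \cite{Alon}]\label{lem:warren}
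A list of $s\ge\nu$ real polynomials of degree at most $g$ in $\nu$ variables realizes at most $(8egs/\nu)^\nu$ sign vectors in $\{-,0,+\}^s$.
\end{lemma}

\begin{theorem}\label{thm:uniform}
Let $\nu$ be the number of edges of $G$ plus $2n$. With probability at least $1-\delta$, the bound
\[
|\T(f(A))-\trace(f(A))|\le E_d\Big(1+\sqrt{\frac{12\,n\,(4\nu\log(3n)+\log(2/\delta))}{N-k}}\Big)
\]
holds simultaneously for all $A$ with graph $G$ and all $f$.
\end{theorem}

\begin{proof}
Every residual is a polynomial in $A$ of degree less than $n$. By scaling, it suffices to bound $X(R)$ for all $R=\sum_{t<n}c_tA^t$ with $\|R\|_2\le1$. The entries of $R$ are polynomials of degree at most $n$ in $\nu$ variables, namely the $c_t$ and the free entries of $A$. Consider the at most $3n^4$ polynomials $[R]_{ij}-h/n^2$ with $i\le j$ and integer $|h|\le n^2$. By Lemma~\ref{lem:warren}, their signs divide these matrices into at most $(12en^4)^\nu\le(3n)^{4\nu}$ classes. Two matrices in one class differ by at most $n^{-2}$ in each entry, so their errors differ by at most $1$. Apply \eqref{eq:tail2} to one representative of each class and take a union bound.
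\end{proof}

For bounded average degree, there is hence a fixed set of $N$ probing vectors with error $O(nE_d\sqrt{\log n/(N-k)})$ on all inputs.

\section{Lower bounds}\label{sec:lower}

From now on $G$ is connected. Let $\F$ be the set of all $f(A)$ with $\graph(A)=G$ and $E_d\le1$. It contains every $\cos(A)$, and every $p(A)$ with $\deg p\le d$.

\subsection{Matrix functions on a connected graph}
The first lemma shows that a matrix function can couple arbitrary pairs of nodes, however far apart they are. The mechanism is resonant tunneling, which is familiar for a single pair from quantum state transfer~\cite{AC,KLY}. We need it for many pairs at once.

\begin{lemma}\label{lem:realize}
Let $B$ be symmetric with $\|B\|_2\le1$ and with at most one nonzero off-diagonal entry in each row. Then $B$ is a limit of matrices $\cos(A)$ with $\graph(A)=G$.
\end{lemma}

\begin{proof}
Let $\{i_t,j_t\}$, $t=1,\dots,p$, be the positions of the nonzero off-diagonal entries. Then $B$ is a combination, with coefficients in $[-1,1]$, of $n$ mutually orthogonal rank-one projectors. These are two projectors $P_t^\pm$ supported on each pair, and $e_ie_i^T$ for each remaining node. Put $\gamma_t=[P_t^+]_{i_ti_t}\in(0,1)$.

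Let $T$ be the adjacency matrix of a spanning tree of $G$. Let $D$ be diagonal, with the entry $t$ at both $i_t$ and $j_t$, and with distinct integers greater than $p$ elsewhere. Consider
\[
A=D+\diag(x)+\tau T,\qquad x\in[-\tfrac18,\tfrac18]^n,\quad 0<\tau<\tfrac1{8n}.
\]
Let $A'$ be obtained from $A$ by deleting the nodes of the tree path from $i_t$ to $j_t$, and let $\ell$ be the length of this path. By Weyl's inequality, $[t-\frac14,t+\frac14]$ contains exactly two eigenvalues of $A$ and none of $A'$. Since the path is unique, the cofactor formula reads
\[
[(zI-A)^{-1}]_{i_tj_t}=\tau^\ell\,\frac{\det(zI-A')}{\det(zI-A)} .
\]
The resolvent of a symmetric matrix has only simple poles, so the two eigenvalues are distinct. Thus all eigenvalues of $A$ are simple. Let $Q_t^+$ and $Q_t^-$ be the eigenprojectors of the larger and the smaller eigenvalue near $t$. They depend continuously on $x$.

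Restrict $x$ to be supported on $\{i_1,\dots,i_p\}$. As $\tau\to0$, uniformly in $x$, the sum $Q_t^++Q_t^-$ tends to $P_t^++P_t^-$. Also, $[Q_t^+]_{i_ti_t}$ tends uniformly to $1$ on the face $x_{i_t}=\frac18$ and to $0$ on the face $x_{i_t}=-\frac18$. For small $\tau$, the Poincar\'e--Miranda theorem therefore gives an $x$ with $[Q_t^+]_{i_ti_t}=\gamma_t$ for all $t$. Along a subsequence, each $Q_t^\pm$ then converges to $P_t^\pm$, up to the sign of its off-diagonal entry. Conjugating $A$ by a diagonal sign matrix corrects these signs. The other eigenprojectors converge to the matrices $e_ie_i^T$.

The eigenvalues are real-analytic in $(x,\tau)$ on the interior of the full parameter domain. No nontrivial integer combination of them vanishes identically, as one sees by letting $\tau\to0$. An arbitrarily small perturbation thus makes them rationally independent. By Kronecker's theorem, the matrices $\cos(\lambda A)$, $\lambda>0$, then approximate every combination of the eigenprojectors with coefficients in $[-1,1]$. Finally, give the edges of $G$ outside the tree arbitrarily small nonzero weights.
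\end{proof}

If $M$ is symmetric of rank at most $N$, then $[M]_S-I$ has the eigenvalue $-1$ at least $|S|-N$ times. Hence
\begin{equation}\label{eq:rank}
\|[M]_S-I\|_F^2\ge|S|-N .
\end{equation}
We need a version that is not dominated by a few large entries. For $i\ne j$ put
\[
\xi_{ij}(M)=\min\big\{1,\ ([M]_{ii}-1)^2+([M]_{jj}-1)^2+[M]_{ij}^2\big\}.
\]

\begin{lemma}\label{lem:pairs}
Let $M$ be symmetric of rank at most $N\le n/8$. Draw $p=\lceil n/4\rceil$ disjoint pairs $\{i_t,j_t\}$ successively, each uniformly from the nodes not yet used. Given the earlier pairs, $\xi_{i_tj_t}(M)$ has expectation at least $1/(16N)$.
\end{lemma}

\begin{proof}
At least $4N$ nodes are available at every step. By averaging, it suffices to show that $\sum_{i<j}\xi_{ij}\ge N/2$ within any set of $4N$ nodes. In such a set, choose a maximal family of disjoint pairs with $\xi_{ij}=1$. If it has at least $N$ members, we are done. Otherwise the set $S$ of uncovered nodes has more than $2N$ elements, and no truncation occurs within $S$. The sum over $S$ is then at least $\frac12\|[M]_S-I\|_F^2\ge N/2$ by \eqref{eq:rank}.
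\end{proof}

\subsection{Linear estimators}

\begin{definition}
A \emph{linear estimator of rank $N$} is a map $B\mapsto\trace(MB)$, where $M$ is a random symmetric matrix of rank at most $N$. Its law may depend on $G$, $d$, $N$ and the target failure probability, but not on $B$.
\end{definition}

This covers all weighted sums of $N$ quadratic forms with vectors chosen from the graph alone, in particular all estimators of Sections~\ref{sec:review} and~\ref{sec:method}. A sum of $N$ bilinear forms has rank at most $2N$. We call $M$ \emph{exact} if $[M]_{ij}=[I]_{ij}$ whenever $\dist(i,j)\le d$.

\begin{lemma}\label{lem:exact}
Suppose that $\prob(|\trace(MB)-\trace(B)|>\varepsilon)\le\delta$ for all $B\in\F$, with $\varepsilon<\infty$. Then $M$ is exact with probability at least $1-\delta$. If the mean squared error is bounded on $\F$, then $M$ is exact almost surely.
\end{lemma}

\begin{proof}
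For $\deg p\le d$, all multiples of $p(A)$ lie in $\F$. Hence $\trace((M-I)p(A))=0$ with probability at least $1-\delta$, or almost surely in the second case. Take the coefficients of $p$ and the free entries of $A$ to be independent Gaussians. By Fubini's theorem, $\trace((M-I)p(A))$ vanishes identically as a polynomial in these variables, with the same probability. The coefficient of $[A]_{ii}$ in $\trace((M-I)A)$ is $[M]_{ii}-1$. If $\dist(i,j)=\ell\ge1$, the product of the edge weights along a shortest path has coefficient $2[M]_{ij}$ in $\trace((M-I)A^\ell)$.
\end{proof}

Let $v(N)$ be the infimum, over linear estimators of rank $N$, of the worst-case mean squared error on $\F$.

\begin{theorem}\label{thm:linvar}
Let $G$ be connected.
\begin{enumerate}
\item For $N>k$,
\[
2\Big(\frac nN-1\Big)\le v(N)\le\frac{2n}{N-k}.
\]
\item For every distance-$d$ coloring, the worst-case variance of \eqref{eq:frs} on $\F$ lies between $\sum_\ell2(n_\ell-1)/N_\ell$ and $\sum_\ell2n_\ell/N_\ell$.
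\item Let $G$ be the graph of a full band of width $\beta$, let $k=d\beta$, and let $k<N\le n/4$. Then $v(N)\ge n/(8(N-k))$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are Theorem~\ref{thm:variance} and \eqref{eq:signfree}. For a set $\pi$ of disjoint pairs and independent random signs $\sigma_{ij}$, let
\begin{equation}\label{eq:matching}
B=\sum_{\{i,j\}\in\pi}\sigma_{ij}(e_ie_j^T+e_je_i^T).
\end{equation}
By Lemma~\ref{lem:realize} and Fatou's lemma, a bound on the mean squared error over $\F$ extends to these matrices. Averaging over the signs shows that the worst-case mean squared error is at least
\begin{equation}\label{eq:matchbound}
4\sum_{\{i,j\}\in\pi}\E\big[[M]_{ij}^2\big]\qquad\text{for every }\pi .
\end{equation}
By Lemma~\ref{lem:exact} we may assume that $M$ is exact.

(1) We have $\trace(M)=n$, so $\|\Off(M)\|_F^2\ge n^2/N-n$. Average \eqref{eq:matchbound} over a uniformly random $\pi$ with $\lfloor n/2\rfloor$ pairs. The result is at least $4\lfloor n/2\rfloor(n/N-1)/(n-1)\ge2(n/N-1)$.

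(2) Here $\E[[M]_{ij}^2]=1/N_\ell$ for distinct $i,j\in C_\ell$. Choose $\lfloor n_\ell/2\rfloor$ disjoint pairs in each class.

(3) Put $r=N-k$. There are more than $n/2$ windows of $N+r$ consecutive nodes, and by \eqref{eq:rank} each satisfies $\sum_{i<j}[M]_{ij}^2\ge r/2$. Only pairs with $k<j-i<k+2r$ contribute, and each of them lies in fewer than $2r$ windows. These pairs therefore have total weight $\sum[M]_{ij}^2\ge n/8$. The pairs with a given value of $j-i$ split into two sets of disjoint pairs. One of the resulting fewer than $4r$ sets has expected weight at least $n/(32r)$, and \eqref{eq:matchbound} applies.
\end{proof}

\begin{remark}
With classes of equal size, part (2) and the Cauchy--Schwarz inequality give a worst-case variance of at least $2m(n-m)/N$ for \eqref{eq:frs}, however the $N$ samples are allocated in advance. This is about $m$ times the optimum.

In general $k$ cannot be replaced by the least number of colors. For the complete $m$-partite graph with equal parts and $d=1$, an exact $M$ is block diagonal. The argument for (1), applied in each block, then gives $v(N)\ge2m(n/N-1)$.
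\end{remark}

The dependence on the failure probability in Theorem~\ref{thm:tail} is also optimal.

\begin{theorem}\label{thm:lintail}
Let $G$ be connected, $N\le n/8$ and $0\le\delta\le10^{-8}$. If a linear estimator of rank $N$ satisfies $\prob(|\trace(MB)-\trace(B)|>\varepsilon)\le\delta$ for all $B\in\F$, then
\[
\varepsilon\ge\frac1{32}\sqrt{\frac{n\min\{\log(1/\delta),\,n\}}{N}} .
\]
\end{theorem}

\begin{proof}
Put $L=\min\{\frac12\log(1/\delta),n/4\}\ge1$, and suppose that $\varepsilon<\frac1{16}\sqrt{nL/N}$. By Fatou's lemma the hypothesis extends to the closure of $\F$. Let $B$ be as in \eqref{eq:matching}, with the $p$ random pairs of Lemma~\ref{lem:pairs}. We show that for every fixed exact $M$ of rank at most $N$,
\begin{equation}\label{eq:claim}
\prob_B(|\trace(MB)|>\varepsilon)\ge e^{-L}/3200 .
\end{equation}
As $\trace(B)=0$, this and Lemma~\ref{lem:exact} give $\delta\ge(1-\delta)e^{-L}/3200$, which is false for $\delta\le10^{-8}$.

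Let $v=1/(16N)$. By Lemma~\ref{lem:pairs}, there are factors $\kappa_t\in(0,1]$, depending only on the earlier pairs, such that
\[
Z_t=\kappa_t\,\sigma_{i_tj_t}\min\{1,|[M]_{i_tj_t}|\}
\]
has conditional second moment exactly $v$. Each $Z_t$ is conditionally symmetric, and $|Z_t|\le1$. Let $Y=\sum_tZ_t$. The contraction principle~\cite[Theorem~4.4]{LT} states that shrinking the absolute values of the coefficients of a random sign sum at most doubles its two-sided tail probabilities. Applied for fixed pairs, it gives
\[
\prob_B(|\trace(MB)|>\varepsilon)\ge\tfrac12\prob(Y>\varepsilon/2).
\]

Let $\theta=\sqrt{L/(pv)}$ and $Z_t^+=\max\{Z_t,0\}$, and write $\E_{t-1}$ for the expectation given the first $t-1$ pairs and signs. Define a measure $\mathbb Q$ by the density
\[
\Lambda=\prod_{t=1}^p\big(1+\theta(Z_t^+-\E_{t-1}Z_t^+)\big).
\]
The factors are nonnegative because $\theta\sqrt v\le1$, and they have conditional mean one. Moreover, $\E\Lambda^2\le(1+\theta^2v)^p\le e^L$. Under $\mathbb Q$, each $Z_t$ has conditional mean $\theta v/2$ and conditional second moment at most $v(1+\theta/2)$. So $Y$ has mean $\mu=\frac12\sqrt{pvL}$ and variance at most $pv(1+\theta/2)$.

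Since $pv\ge n/(64N)\ge1/8$, this variance divided by $(\mu/2)^2$ is at most $16/L+8/\sqrt{pvL}<39$. Cantelli's inequality gives $\mathbb Q(Y\ge\mu/2)\ge1/40$, and the Cauchy--Schwarz inequality gives $\prob(Y\ge\mu/2)\ge e^{-L}/1600$. Finally $\mu/2\ge\frac1{32}\sqrt{nL/N}>\varepsilon/2$, which proves \eqref{eq:claim}.
\end{proof}

For $\delta=0$ the lower bound is $n/(32\sqrt N)$. Thus, for bounded average degree and $2k\le N\le n/8$, the deterministic scheme from Theorem~\ref{thm:uniform} is optimal among linear estimators up to a factor $O(\sqrt{\log n})$.

\subsection{Adaptive algorithms}
We now drop linearity. An \emph{adaptive algorithm with tolerance $\eta>0$} knows $G$ and chooses unit vectors $w_1,\dots,w_N$, each depending on the earlier answers and on its own randomness. The answer to $w_s$ may be any number within $\eta$ of $w_s^Tf(A)w_s$. The output is an arbitrary measurable function of the answers and the randomness. The next bound does not depend on $\eta$, and it holds even when $f$ is known.

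\begin{theorem}\label{thm:adaptive}
There is an absolute constant $c>0$ with the following property. Let $G$ be connected, $\eta>0$, $0<\delta\le1/20$ and $N^2\log n\,\log(1/\delta)\le cn$. For every adaptive algorithm with $N$ queries and tolerance $\eta$, there are a matrix $A$ with graph $G$ and admissible answers such that, with probability greater than $\delta$, the output differs from $\trace(\cos(A))$ by at least
\[
c\sqrt{n\log(1/\delta)/N}.
\]
\end{theorem}

We will hide a random matching in the input and bound the posterior variance of the trace from below. Gaussian entries would violate the norm bound in Lemma~\ref{lem:realize}, so we use bounded ones. The following lemma replaces the Gaussian formula for the posterior variance. Its proof combines a Cram\'er--Rao argument with the strong self-concordance of the logarithmic barrier, a property identified in~\cite{LLV}.

\begin{lemma}\label{lem:barrier}
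Let $\ell_1,\ell_2,\dots$ be finitely many affine functions such that $\{z:\ell_j(z)>0\text{ for all }j\}$ is bounded and nonempty. On this set let $\Phi=-4\sum_j\log\ell_j$ and $H=\nabla^2\Phi$. If $z$ has density proportional to $e^{-\Phi}$, then for every vector $g$,
\[
\Var[g^Tz]\ge\tfrac12\,\E[g^TH^{-1}g].
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the matrix with rows $2\nabla\ell_j^T/\ell_j$. Then $H=\Gamma^T\Gamma$, and its derivative in direction $u$ is $-\Gamma^T\diag(\Gamma u)\Gamma$. The vector field $V=H^{-1}g$ therefore has the Jacobian
\[
V'=H^{-1}\Gamma^T\diag(\Gamma V)\Gamma .
\]
With the orthogonal projector $P=\Gamma H^{-1}\Gamma^T$, we get
\[
\trace(V'^2)=\|P\diag(\Gamma V)P\|_F^2\le\|\Gamma V\|_2^2=V^THV=g^TH^{-1}g .
\]

For a vector field $U$ put $\mathcal DU=\nabla\Phi^TU-\dv U$. Integration by parts gives $\E[h\,\mathcal DU]=\E[U^T\nabla h]$. No boundary terms arise in our uses of this formula. Indeed, with $\ell=\min_j\ell_j$, the density is $O(\ell^4)$ and $V$ is bounded, while the derivatives of $V$ and $\Phi$ of order $i=1,2$ are $O(\ell^{-i})$. Direct differentiation shows that
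\[
V^T\nabla(\mathcal DV)=V^THV+\trace(V'^2)+\mathcal D(V'V).
\]
The last term has mean zero, so $\E[(\mathcal DV)^2]\le2\E[g^TH^{-1}g]$. On the other hand,
\[
\E\big[(g^Tz-\E[g^Tz])\,\mathcal DV\big]=\E[g^TH^{-1}g].
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

We next define the random input, for even $n$. Let $\pi$ be a uniformly random partition of the nodes into pairs. Let $J_0$ consist of the $n$ nodes and the $n/2$ pairs of $\pi$, and let $J$ consist of $J_0$ and $N$ further labels $*1,\dots,*N$. Let $x_e$, $e\in J$, be independent with density $\psi(t)\propto(1-t^2)^4$ on $(-1,1)$. Define $B$ by
\[
[B]_{ii}=x_i/2,\qquad [B]_{ij}=x_{\{i,j\}}/2\ \text{ for }\{i,j\}\in\pi ,
\]
with zeros elsewhere, so that $\|B\|_2\le1$. Fix $\rho>0$, and answer the $s$th query by
\[
y_s=w_s^TBw_s+\rho x_{*s}.
\]

\begin{proposition}\label{prop:posterior}
Let $N^2\log n\le cn$, and let each $w_s\in\R^n$ be a measurable function of $y_1,\dots,y_{s-1}$. Given $(\pi,y)$, the law of $\trace(B)$ is log-concave. With probability at least $1/2$, its variance is at least $cn/N$.
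\end{proposition}

\begin{proof}
Let $z=(x_e)_{e\in J_0}$. Given $\pi$, the joint density of $(z,y)$ is
\begin{equation}\label{eq:joint}
\prod_{e\in J_0}\psi(x_e)\prod_{s=1}^N\frac1\rho\,\psi\Big(\frac{y_s-w_s^TBw_s}{\rho}\Big).
\end{equation}
For fixed $(\pi,y)$ the $w_s$ are fixed, and the density of $z$ has the form required in Lemma~\ref{lem:barrier}. In particular, it is log-concave.

Let $\omega$ record $\pi$ and the set of $e\in J_0$ with $|x_e|\le1/2$. Call a pair $\{i,j\}\in\pi$ \emph{central} if $i$, $j$ and $\{i,j\}$ all belong to this set. Given $\pi$, the pairs are central independently, each with probability at least $1/8$.

\emph{Step 1: the answers reveal little about $\omega$.} We claim that the conditional density of the answers satisfies
\begin{equation}\label{eq:envelope}
p(y\mid\omega)\le q(y),\qquad \int q(y)\,dy\le n^{CN},
\end{equation}
for a function $q$ that does not depend on $\omega$.

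Write $y=\sum_{e\in J}x_ea_e(y)$. The vectors $a_e(y)\in\R^N$ are defined for all nodes, all pairs of nodes and all labels, and their $s$th components depend only on $y_1,\dots,y_{s-1}$. By \eqref{eq:joint}, $p(y\mid\omega)$ is the conditional density, at the point $y$, of $\sum_ex_ea_e$ with the vectors $a_e=a_e(y)$ held fixed.

Choose $N$ indices $\beta\subset J$ for which the matrix $a_\beta$ with columns $a_e$, $e\in\beta$, has the largest absolute determinant. This determinant is nonzero, since $a_{*s}=\rho e_s$. By Cramer's rule, $a_e\in a_\beta[-1,1]^N$ for all $e\in J$. As $|J|\le2n$, the sum lies in $a_\beta[-2n,2n]^N$. Given $\omega$, the $x_e$ are independent with densities at most $C$. Hence $p(y\mid\omega)\le C^Nq_\beta(y)$, where
\[
q_\beta(y)=\frac{\mathbf 1\{y\in a_\beta(y)[-2n,2n]^N\}}{|\det a_\beta(y)|},
\]
and $q_\beta(y)=0$ if the determinant vanishes.

Now fix any set $\beta$ of $N$ indices. Let $h_s$ be the distance of row $s$ of $a_\beta(y)$ from the span of the earlier rows. It depends only on $y_1,\dots,y_{s-1}$, and $|\det a_\beta|=\prod_sh_s$. Decompose row $s$ into a combination of the earlier rows and an orthogonal part. This shows that, where $q_\beta(y)\neq0$, the coordinate $y_s$ lies within $2n\sqrt N\,h_s$ of a value determined by $y_1,\dots,y_{s-1}$. Integrating over $y_N,\dots,y_1$ in this order gives $\int q_\beta\le(4n\sqrt N)^N$. There are at most $n^{2N}$ possible sets $\beta$, so $q=C^N\sum_\beta q_\beta$ satisfies \eqref{eq:envelope}.

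\emph{Step 2: no combination of the queries avoids the central pairs.} For fixed $y$, consider the matrices $M=\sum_s\lambda_sw_sw_s^T$ with $\lambda\in\R^N$. Call $\omega$ \emph{bad for $y$} if one of them satisfies
\[
\sum_{\{i,j\}\text{ central}}\xi_{ij}(M)<\frac{n}{4096N}.
\]
Round each $\xi_{ij}(M)$ down to a multiple $\xi'_{ij}$ of $1/(32N)$. The rounded array is determined by the signs of at most $16n^2N$ quadratic polynomials in $\lambda$. By Lemma~\ref{lem:warren}, at most $(256en^2)^N$ arrays occur.

Fix one of them, and let $\omega$ have its unconditional law. Reveal the pairs of $\pi$ in random order, together with their centrality. By Lemma~\ref{lem:pairs}, each of the first $\lceil n/4\rceil$ variables $\xi'_{ij}\mathbf 1\{\text{central}\}\in[0,1]$ has conditional mean at least $1/(256N)$. Since $e^{-u}\le1-u/2$ on $[0,1]$, their sum $\Sigma$ satisfies $\E e^{-\Sigma}\le e^{-n/(2048N)}$. Thus $\Sigma<n/(4096N)$ has probability at most $e^{-n/(4096N)}$.

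A union bound over the arrays, combined with \eqref{eq:envelope}, shows that in the actual experiment
\[
\prob(\omega\text{ is bad for }y)\le\int q(y)\,\prob_\omega(\omega\text{ is bad for }y)\,dy\le n^{CN}e^{-n/(4096N)}\le\tfrac14 ,
\]
provided that the constant in $N^2\log n\le cn$ is small enough.

\emph{Step 3: the posterior variance.} Fix $(\pi,y)$, and write $\trace(B)=g^Tz$ and $w_s^TBw_s=b_s^Tz$. The Hessian in Lemma~\ref{lem:barrier} is $H=\Delta+\sum_s\kappa_sb_sb_s^T$ with $\kappa_s>0$. Here $\Delta$ is diagonal with entries $4(1-x_e)^{-2}+4(1+x_e)^{-2}$, which are at most $18$ when $|x_e|\le1/2$. We have
\[
g^TH^{-1}g\ge\max_{u\perp b_1,\dots,b_N}(2g^Tu-u^T\Delta u)=\min_{\lambda\in\R^N}\Big\|\Delta^{-1/2}\Big(g-\sum_s\lambda_sb_s\Big)\Big\|_2^2 .
\]
With $M$ as in Step 2, the vector $g-\sum_s\lambda_sb_s$ has the entry $(1-[M]_{ii})/2$ at a node $i$ and the entry $-[M]_{ij}$ at a pair $\{i,j\}$. Unless $\omega$ is bad for $y$, we thus get $g^TH^{-1}g\ge n/(72\cdot4096N)$.

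By Step 2 and Markov's inequality, with probability at least $1/2$ the conditional probability of a bad $\omega$, given $(\pi,y)$, is at most $1/2$. On this event Lemma~\ref{lem:barrier} gives the asserted variance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Let $L\ge1$ be the largest integer with $4^{-L}/3>\delta$, so that $L$ is of order $\log(1/\delta)$. Choose $L$ disjoint groups of $n'=2\lfloor n/(2L)\rfloor$ nodes. On each group, place an independent copy of the random input above, with $\rho=\eta/(2L)$. Let $B$ be their direct sum, padded with zeros. Each query is answered by the sum of the $L$ group answers. We may fix the randomness of the algorithm, and we may reveal the group answers separately.

Given all matchings and all group answers, the groups are independent, since the joint density is a product of factors \eqref{eq:joint}. If the complete data of all other groups are fixed, the queries seen by one group depend only on its own earlier answers. So Proposition~\ref{prop:posterior} applies to each group. With probability at least $1/3$, at least $L/4$ of the group traces therefore have conditional standard deviation at least $\sigma=\sqrt{cn'/N}$.

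A log-concave density on the line with standard deviation at least $\sigma$ is bounded by $1/\sigma$ \cite[Lemma~5.5]{LV}. Each of these group traces thus exceeds its median by at least $\sigma/4$ with conditional probability at least $1/4$. Every other group trace is at least its median with probability $1/2$. Hence $\trace(B)$ exceeds the sum of the medians by at least $L\sigma/16$ with conditional probability at least $4^{-L}$, and the same holds in the opposite direction. Whatever the output, its error is at least $L\sigma/16\ge c\sqrt{nL/N}$ with overall probability at least $4^{-L}/3>\delta$.

By averaging, the same holds for one fixed $B$ and one fixed choice of the noise, with the probability now taken over the algorithm. Lemma~\ref{lem:realize} gives an $A$ with graph $G$ such that $\|\cos(A)-B\|_2\le\min\{\eta/2,\,L\sigma/(32n)\}$. The answers are admissible for $\cos(A)$, and the error for $\trace(\cos(A))$ is at least $L\sigma/32$.
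\end{proof}

\subsection{A graph on which adaptivity helps}
It is natural to expect that Theorem~\ref{thm:adaptive} extends to all $N\le cn$, as the bounds for linear estimators do. This is false. The counterexample uses the allocation $N_\ell\propto\sqrt{V_\ell}$ proposed in~\cite{FRS}, with variances estimated from a pilot run.

\begin{theorem}\label{thm:star}
Let $G$ be the star on $n$ nodes, $d=1$ and $C\sqrt n\log n\le N\le n$. There is an adaptive algorithm with $N$ queries and tolerance $n^{-3}$ whose error, for every matrix in $\F$, is at most $Cn^{3/4}N^{-1}\log n$ with probability at least $0.99$.
\end{theorem}

This error is $o(\sqrt{n/N})$ when $N\gg\sqrt n\log^2n$. The reason is that every residual is nearly block diagonal with respect to some unknown partition. We derive this from the decay of singular values under displacement structure; compare~\cite{BT}.

\begin{lemma}\label{lem:star}
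Let $G$ be the star, let $R=g(A)$ with $g$ continuous and $|g|\le1$ on $\R$, and let $h\ge1$ be an integer. The leaves can be partitioned into groups of size at most $6h$ such that the sum of $[R]_{ij}^2$ over leaves in different groups is at most $Cn\log n/h$.
\end{lemma}

\begin{proof}
There are finitely many partitions, so by continuity we may assume that the values $a_i=[A]_{ii}$ at the leaves are distinct. Let $o$ be the center. For leaves $i,j$, the identity $AR=RA$ gives
\[
(a_i-a_j)[R]_{ij}=[R]_{io}[A]_{oj}-[A]_{io}[R]_{oj},
\]
and the right-hand side has rank at most two.

Let $S$ and $S'$ be sets of leaves. Suppose that the values $a_i$, $i\in S$, lie in an interval whose length is at most its distance from all $a_j$, $j\in S'$. Shift the midpoint of this interval to zero, and let $D$ and $D'$ be the diagonal matrices of the shifted values. Then $\|D\|_2\|D'^{-1}\|_2\le1/3$. The block $K$ of $R$ with rows $S$ and columns $S'$ equals $DKD'^{-1}$ plus a matrix of rank at most two. Iterating, its $(2t+1)$th singular value is at most $3^{-t}$, and so
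\begin{equation}\label{eq:block}
\|K\|_F^2\le2\sum_{t\ge0}9^{-t}=9/4 .
\end{equation}

While more than $h$ leaves remain, take a shortest closed interval containing $h+1$ of their values, and let $\ell$ be its length. In each of the two adjacent intervals of length $\ell$, choose a point at distance at least $\ell/(4n)$ from all $a_i$. This is possible because the excluded set has measure at most $\ell/2$. Let $\mathcal I$ be the interval between the two points. The remaining leaves with values in $\mathcal I$ form the next group. By the minimality of $\ell$, it has between $h+1$ and $3(h+1)$ members.

Divide this group dyadically according to the distance from the nearest endpoint of $\mathcal I$. This gives $O(\log n)$ subsets, and \eqref{eq:block} applies to each of them against the leaves with values outside $\mathcal I$. There are at most $n/h$ rounds, and the leaves left at the end form the last group. Summing over the rounds proves the lemma.
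\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let $K=\lceil C\log n\rceil$ and $m=\lfloor N/(8K)\rfloor\ge\sqrt n$. Query the diagonal entry of the center. Color the leaves independently and uniformly with $m$ colors, and put $\sigma_\ell=\sqrt{V_\ell}=\sqrt2\,\|\Off([R]_{C_\ell})\|_F$, with $R$ from \eqref{eq:residual}.

Apply Lemma~\ref{lem:star} with $h=\lceil m/\sqrt n\rceil$. Each row of $R$ has Euclidean norm at most one, so the absolute values of the entries within groups sum to at most $n\sqrt{6h}$. Two given leaves both lie in $C_\ell$ with probability $m^{-2}$. Bound the contribution to $\sigma_\ell$ of the entries within groups by their absolute sum, and use Jensen's inequality for the others. This gives
\begin{equation}\label{eq:sumsigma}
\E\sum_\ell\sigma_\ell\le C\Big(\frac{n\sqrt h}{m}+\sqrt{\frac{n\log n}{h}}\Big)\le C\,\frac{n^{3/4}\log n}{\sqrt N}.
\end{equation}

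Let $Z$ be the difference of two independent quadratic forms with random signs on $C_\ell$. It is centered with variance $2\sigma_\ell^2$, and it is computed with error at most $2n^{-2}$. As $Z$ has degree two in the signs, $\E Z^4\le81(\E Z^2)^2$ by Bonami's lemma~\cite[Chapter~9]{OD}. The Paley--Zygmund inequality gives $\prob(|Z|\ge\sigma_\ell)\ge1/324$.

Take $K$ samples of $|Z|$, add $2n^{-2}$ to their computed mean, and let $\widehat\sigma_\ell$ be $648$ times the result. By Chernoff's bound, $\widehat\sigma_\ell\ge\sigma_\ell$ holds for all $\ell$ with probability at least $0.999$. Also, $\E\widehat\sigma_\ell\le C(\sigma_\ell+n^{-2})$ for a given coloring.

Finally, apply \eqref{eq:frs} to the leaves, with fresh signs and $N_\ell=\lceil\frac N4\widehat\sigma_\ell/\sum_j\widehat\sigma_j\rceil$. In total we use at most $1+2Km+N/4+m\le N$ queries. When all $\widehat\sigma_\ell\ge\sigma_\ell$, the conditional variance is
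\[
\sum_\ell\frac{\sigma_\ell^2}{N_\ell}\le\frac4N\Big(\sum_\ell\widehat\sigma_\ell\Big)^2,
\]
and the tolerance adds an error of at most $n^{-2}$. The claim follows from \eqref{eq:sumsigma} and the inequalities of Markov and Chebyshev.
\end{proof}

\section{Other variance reduction techniques}\label{sec:other}

When $A$ and $f$ are explicitly available, one can compute $\trace(p(A))$ for a polynomial $p$ and apply the Hutchinson estimator to $f(A)-p(A)$. Rinelli, Simunec and Vermeiren~\cite{RSV} develop this approach with a Hermite interpolant from the global Lanczos process. For a near-best $p$ of degree $d$, such a control variate also has variance $O(nE_d^2/N)$. It requires computations with $A$ itself, and is therefore outside the scope of Section~\ref{sec:lower}. The estimator of Definition~\ref{def:method} reaches this accuracy without computing any polynomial, and its vectors depend neither on $f$ nor on the entries of $A$.

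The closest precedent for the factor $1/(N-k)$ is the work of Amsel et al.~\cite{Amsel}. They recover the entries in a prescribed pattern with $s$ entries per row from $N$ Gaussian matrix-vector products, with a mean squared error proportional to $1/(N-s-1)$. Musco and Ramesh~\cite{MR} showed that the degeneracy of the pattern governs the cost of this problem up to logarithmic factors. Both methods use full matrix-vector products, whereas ours uses $N$ scalars.

Deflation methods such as Hutch++~\cite{Hutchpp} are adaptive and also use matrix-vector products. They exploit decay of the eigenvalues of $f(A)$, which we have not assumed. Theorem~\ref{thm:adaptive} concerns quadratic forms only and does not apply to them.

\section{Conclusions \& Outlook}\label{sec:conclusions}

On every connected graph, for $2k\le N\le n/8$ and $e^{-n}\le\delta\le10^{-8}$, the best worst-case error of a linear estimator is of order $E_d\sqrt{n\log(1/\delta)/N}$. Probing with a random orthogonal representation attains it, with no assumption on signs or decay. For fixed $\delta$, adaptive quadratic form queries cannot improve this order when $N\le c\sqrt{n/\log n}$. For $N\gg\sqrt n\log^2n$ they can, at least on the star.

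Several questions remain. For $k<N<2k$ we determined the optimal order of the variance only for banded matrices. In the deterministic case, a factor $\sqrt{\log n}$ separates our bounds for graphs of bounded average degree. We do not know whether adaptivity helps on lattices when $N\gg\sqrt n$. Our lower bounds are worst-case statements whose instances have very wide spectra, so they do not rule out better rates for a particular $f$ on a fixed interval. Finally, this paper contains no numerical experiments, and the practical merits of the two sampling rules remain to be tested.

\end{document}
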